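\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\env}{\mathrm{P}}

\begin{document}
\title{On the continuity of non-archimedean psh envelopes}
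\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of L.~Wu: the envelope conjecture holds for normal, and more generally for geometrically unibranch, projective varieties over a discretely or trivially valued field of equicharacteristic $0$. We pass to a Galois cover of projective space and average the envelope over an inertia group. One gluing of Fubini--Study functions then reduces the theorem to the smooth case.
\end{abstract}

\maketitle

\section{Introduction}

In complex geometry, upper envelopes are a basic source of psh (plurisubharmonic) functions. In the non-archimedean theory of \cite{BFJ16, BE21, BJ22}, psh functions are defined by approximation from above, and it is far from formal that an upper envelope of them is again psh.

Let $X$ be a projective variety over a complete non-archimedean field $K$. Let $\omega$ be a closed semipositive $(1,1)$-form, that is, a $\Q$-line bundle $L(\omega)$ with the metric of a nef model. The class $\PSH_\omega(X^{\an})$ has the \emph{envelope property} if it contains the usc envelope $(\sup_i\varphi_i)^\star$ of every nonempty, uniformly bounded above family of its members. When $L(\omega)$ is ample, this amounts to the continuity of $\env_\omega(f)$, the supremum of the $\omega$-psh functions below $f$, for all $f\in C^0(X^{\an})$. It provides the compactness used to solve the Monge--Amp\`ere equation in \cite{BFJ15}.

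The envelope conjecture \cite[Conjecture 5.14]{BJ22} predicts this property for unibranch varieties. The first results concern smooth varieties: (a) curves \cite{Thu05}; (b) all dimensions over discretely or trivially valued fields of equicharacteristic $0$ \cite{BFJ16, BJ22}; (c) positive residue characteristic, given resolution of singularities \cite{GJKM19, FGK22}. For singular varieties, Wu proved the following theorem \cite[Theorems A and 7.1]{Wu26}. Our aim is to give a simpler proof of it.

\begin{theoremA}[Theorem \ref{thm:envelope}]
Let $K$ be a complete field of equicharacteristic $0$ whose valuation is discrete or trivial. Let $X$ be a projective variety over $K$ which is normal, or only geometrically unibranch. Then $\PSH_\omega(X^{\an})$ has the envelope property for every closed semipositive $(1,1)$-form $\omega$.
\end{theoremA}

The heart of our proof is a special case.

\begin{theoremB}[Theorem \ref{thm:galois}]
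Let $K$ be as above and discretely valued. Let a finite group $G$ act on an integral normal projective variety $Y$, with $Y/G$ smooth. Let $\omega$ be the pullback of a form on $Y/G$ whose line bundle is ample. Then $\env_\omega(f)$ is continuous for every $f\in C^0(Y^{\an})$.
\end{theoremB}

The function $f$ is not assumed to be invariant. Theorem B leads to Theorem A because an integral normal projective variety is a finite quotient of a Galois cover of $\P^n$, and envelopes commute with pullback along finite quotients.

\medskip

Here is the idea of the proof of Theorem B. Put $Q=\env_\omega(f)$ and suppose that $Q^\star\neq Q$. Among the points where $Q^\star>Q$, take one whose inertia group $I$ is minimal, and let $Z$ be the fixed locus of $I$. Near this point $Y/I$ is smooth, and $Q^\star=Q$ off $Z$. The average $a$ of $Q^\star$ over $I$ lives on $Y/I$, where the smooth case approximates it by Fubini--Study functions. Now $a=Q^\star$ on $Z$, while just off $Z$ one term of the average equals $Q$. So if $Q^\star-Q$ has maximum $c$ on $Z$, then $a-Q$ is at most about $(1-1/|I|)c$ on the boundary of a thin neighborhood of $Z$. This leaves room to glue an approximation of $a$, lowered by less than $c$, into a competitor for $Q$. The result exceeds $Q$ at a point of $Z$, which is absurd.

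\medskip

Wu obtains Theorem A from a non-archimedean version of the Forn\ae ss--Narasimhan theorem \cite{FN80}. That proof develops local psh functions and their Bedford--Taylor theory, Runge domains, and Rossi's maximum principle. It also constructs strictly psh functions over fields with a countable dense subfield, and norms along finite morphisms that are not flat, before running two inductions on strata. Fang, Han and Xia \cite{FHX26} have since treated all real classes over algebraically closed trivially valued fields of any characteristic. At the singular points they follow Wu's method, with polynomial hulls and norms along finite projections over a countable field. We need none of these constructions. We do not reprove the results of \cite{Wu26} on local and weakly psh functions, nor the further cases in \cite{FHX26}.

Several ideas below come from these works. The gain obtained by summing over the sheets of a finite map is due to \cite{FN80}, and was brought to this setting in \cite[Section 6.4]{Wu26}. Our gluing is the one behind Rosay's proof of Rossi's principle \cite{Ros06}, \cite[Section 5.2]{Wu26}. As in \cite{Wu26, FHX26}, normality enters through constancy on the fibres of a resolution. Descent along finite maps and along the normalization also appears in \cite{FHX26}. What we add is the use of inertia groups, which turns the local sum over sheets into a global average, and the direct comparison of this average with the envelope along all of $Z$. From pluripotential theory we import only the smooth case and two standard facts on model metrics, all stated in Section \ref{subsec:known}.

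\medskip

The paper is organized as follows. Section \ref{sec:prelim} fixes definitions and states the results we quote. Section \ref{sec:normal} draws two consequences of the smooth case for normal varieties. Theorem B is proved in Section \ref{sec:inertia}, and Theorem A in Section \ref{sec:envelope}.

\subsection*{Notations and Conventions}
\begin{itemize}
\item $K$ is complete of equicharacteristic $0$, with discrete or trivial valuation, normalized so that $\log|K^\times|\subset\Q$.
\item A variety is a reduced $K$-scheme of finite type. It is geometrically unibranch if and only if its normalization map is a universal homeomorphism. A morphism and its analytification are denoted by the same letter.
\item We write usc and lsc for upper and lower semicontinuous, and $u^\star$ for the least usc majorant of $u$.
\item By \emph{Dini's lemma} we mean the following. If a downward directed family of usc functions on a compact space has negative infimum at each point, then one member is negative at each point.
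\end{itemize}

\subsection*{Usage of AI}
The proof and the text were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a projective variety over $K$. Its analytification $X^{\an}$ is a compact Hausdorff space.

\subsection{Forms and $\omega$-psh functions}
We use the definitions of \cite[Section 2]{Wu26}. A closed $(1,1)$-form $\omega$, or \emph{form} for short, is a $\Q$-line bundle $L(\omega)$ on $X$ with a model metric $|\cdot|_\omega$. Over a trivially valued field, models are test configurations. The form is \emph{semipositive} if it comes from a nef model. We call it \emph{ample} if $L(\omega)$ is ample; this puts no condition on the metric. A function $\varphi$ is \emph{PL} if $|\cdot|_\omega e^{-\varphi}$ is a model metric, and \emph{$\omega$-psh PL} if this model metric is semipositive.

\begin{definition}\label{def:psh}
Let $\omega$ be semipositive. The class $\PSH_\omega(X^{\an})$ consists of the functions $\varphi\colon X^{\an}\to\R\cup\{-\infty\}$ with the following two properties.
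\begin{enumerate}
\item On no connected component is $\varphi$ identically $-\infty$.
\item There are an ample semipositive form $\theta$ and positive rationals $\epsilon_j\searrow0$ such that $\varphi$ is the pointwise limit of a decreasing sequence of $(\omega+\epsilon_j\theta)$-psh PL functions.
\end{enumerate}
\end{definition}

\subsection{Fubini--Study functions and envelopes}
For any form $\omega$, let $\FS_\omega$ be the set of functions
\begin{equation}\label{eq:FS}
\max_{1\le i\le k}\Bigl\{\frac1m\log|s_i|_\omega+c_i\Bigr\},
\end{equation}
where $m\ge1$ is sufficiently divisible, $s_i\in H^0(X,mL(\omega))$ and $c_i\in\Q$. We allow common zeros, so these are continuous maps to $\R\cup\{-\infty\}$. They are preserved by finite maxima and by pullback, and
\[
\FS_\omega+\FS_{\omega'}\subset\FS_{\omega+\omega'},\qquad t\,\FS_\omega=\FS_{t\omega}\quad(t\in\Q_{>0}).
\]

For $\omega$ ample and $f\in C^0(X^{\an})$, we take as our definition of the envelope
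\[
\env_\omega(f)=\sup\{\varphi\in\FS_\omega \mid \varphi\le f\}.
\]
The real-valued competitors form a nonempty upward directed family with the same supremum. Hence $\env_\omega(f)$ is bounded and lsc.

We have $\env_{t\omega}(tf)=t\,\env_\omega(f)$. Multiplying the metric by $e^{-\rho}$ turns $\env_\omega(f)$ into $\env_\omega(f+\rho)-\rho$. So, to prove that $\env_\omega(f)$ is continuous for all $f$, we may replace $L(\omega)$ by a multiple and choose the metric freely.

\begin{lemma}\label{lem:quotient}
Let a finite group $H$ act on a projective variety $Y$, with quotient map $q\colon Y\to X=Y/H$. For an ample form $\omega$ on $X$ and $f\in C^0(X^{\an})$, we have $\env_{q^*\omega}(f\circ q)=\env_\omega(f)\circ q$.
\end{lemma}

\begin{proof}
Pulling back competitors gives the inequality $\ge$. Conversely, suppose that $\frac1m\log|s|+c\le f\circ q$. The translates $h^*s$, $h\in H$, satisfy the same inequality. Their $j$-th elementary symmetric function is invariant, so it is the pullback of a section $a_j$ of $jmL(\omega)$. The ultrametric inequality gives $\frac1{jm}\log|a_j|+c\le f$. Since $s$ is a root of $\prod_h(T-h^*s)$, we have $|s|\le\max_{j\ge1}|q^*a_j|^{1/j}$. Thus $\frac1m\log|s|+c\le\env_\omega(f)\circ q$.
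\end{proof}

Recall also that $(Y/H)^{\an}$ is the topological quotient $Y^{\an}/H$. So every $H$-invariant continuous function on $Y^{\an}$ has the form $f\circ q$.

\subsection{Model metrics and the smooth case}\label{subsec:known}
The first fact holds because real-valued Fubini--Study functions correspond to semiample models, and a nef model of an ample bundle is a limit of ample models. See \cite[Theorem 5.14]{BE21}, \cite[Proposition 4.11 and Lemma 4.12]{GM19} and, for test configurations, \cite[Section 2]{BJ22}.

\begin{prop}\label{prop:PL}
Let $\omega$ be ample. Every real-valued function in $\FS_\omega$ is $\omega$-psh PL, and every $\omega$-psh PL function is a uniform limit of such functions. In particular, $\env_\omega(f)$ is the supremum of the $\omega$-psh PL functions below $f$.
\end{prop}

The second fact is that nefness of a model is a local condition on $X^{\an}$.

\begin{thm}[{\cite[Theorem 1.1]{GM19}}]\label{thm:GM}
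Let $K$ be discretely valued. A metric on a line bundle over $X$ comes from a nef model if each point of $X^{\an}$ has a strictly affinoid neighborhood on which it is a semipositive formal metric.
\end{thm}

\begin{cor}\label{cor:local}
Let $K$ be discretely valued, $\omega$ ample and $f\in C^0(X^{\an})$. Let $\varphi\le f$ be a real-valued function. Suppose that near each point of $X^{\an}$ it has the form \eqref{eq:FS}, with sections $s_i$ defined on a Zariski neighborhood of that point. Then $\varphi\le\env_\omega(f)$.
\end{cor}

\begin{proof}
Finitely many local expressions suffice. We may give them a common $m$, so divisible that the constants $c_i$ can be absorbed into the sections. The metric induced by $|\cdot|_\omega e^{-\varphi}$ on $mL(\omega)$ is then locally the pullback of the standard metric of $\CO(1)$ under $[s_1:\cdots:s_k]$. By Theorem \ref{thm:GM}, $\varphi$ is $\omega$-psh PL, and Proposition \ref{prop:PL} applies.
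\end{proof}

The smooth case is due to Boucksom, Favre and Jonsson.

\begin{thm}\label{thm:smooth}
Let $K$ be discretely valued, $X$ smooth and connected, and $\omega$ ample.
\begin{enumerate}
\item \textnormal{(\cite[Theorem 8.3]{BFJ16})} For every $f\in C^0(X^{\an})$, the function $\env_\omega(f)$ is continuous.
\item \textnormal{(\cite[Section 7]{BFJ16}, \cite[Section 4]{BFJ15})} If $\omega$ is semipositive, the pointwise limit of a decreasing net of $\omega$-psh PL functions is also the limit of a decreasing sequence of such functions.
\end{enumerate}
\end{thm}

Part (2) is needed only because Definition \ref{def:psh} asks for sequences rather than nets.

\section{Envelopes on normal varieties}\label{sec:normal}

In this section $K$ is discretely valued.

\begin{prop}\label{prop:normal}
Let $X$ be an integral normal projective variety, and let $\omega$ be an ample form on $X$.
\begin{enumerate}
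\item For every $f\in C^0(X^{\an})$, the function $\env_\omega(f)$ is continuous on $X_{\reg}^{\an}$.
\item For all $f_1,\dots,f_d\in C^0(X^{\an})$, we have $\bigl(\sum_i\env_\omega(f_i)\bigr)^\star=\sum_i\env_\omega(f_i)^\star$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\dim X\ge1$ and that $L=L(\omega)$ is a line bundle. Let $\mu\colon\widetilde X\to X$ be a projective resolution which is an isomorphism over $X_{\reg}$. By normality, $\mu_*\CO_{\widetilde X}=\CO_X$. Let $\theta$ be the form given by $A=\CO(1)$ and its standard metric in some projective embedding of $\widetilde X$. Note that $0\in\FS_\theta$.

Fix $f\in C^0(X^{\an})$ and put $Q=\env_\omega(f)$. For rational $0<t\le1$, the function
\[
Q_t=\env_{\mu^*\omega+t\theta}(f\circ\mu)
\]
is continuous by Theorem \ref{thm:smooth} (1). Since $0\in\FS_\theta$, the $Q_t$ decrease as $t\searrow0$, and their limit is a usc function $u\ge Q\circ\mu$.

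\smallskip
\textbf{Step 1.} We show that $u=Q$ on $X_{\reg}^{\an}$. As $u$ is usc and $Q$ is lsc, this proves (1).

Let $x\in X_{\reg}^{\an}$. For $k\gg0$ the sheaf $\mu_*\CO(-A)\otimes\CO(kL)$ is globally generated, so $k\mu^*L-A$ has a section that does not vanish at $x$. This gives $\sigma\in\FS_{k\mu^*\omega-\theta}$ with $\sigma\le kf\circ\mu$ and $\sigma(x)>-\infty$. If $\varphi$ is a competitor for $Q_t$, then $(\varphi+t\sigma)/(1+kt)$ lies in $\FS_{\mu^*\omega}=\mu^*\FS_\omega$ and is at most $f\circ\mu$. Hence $Q_t(x)+t\sigma(x)\le(1+kt)Q(x)$. Letting $t\to0$ gives $u(x)\le Q(x)$.

\smallskip
\textbf{Step 2.} Let $F$ be a complete algebraically closed extension of $K$. Let $C$ be a smooth connected projective curve over $F$ with a morphism $C\to\widetilde X_F$. We pull back all functions and bundles to $C$. Let $p\in C(F)$, and identify a neighborhood of $p$ with a disc centered at $p$. For small $r\in|F^\times|$, let $p_r$ be the Gauss point of radius $r$, so that $p_r\to p$ as $r\to0$. We claim:
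\begin{enumerate}[label=(\alph*)]
\item $u(p)\le\liminf_{r\to0}u(p_r)$;
\item if $C$ is contracted to a point of $X_F$, then $u$ is constant on $C(F)$.
\end{enumerate}
Both claims come from the maximum principle. The closed disc of radius $r$, and the complement in $C^{\an}$ of the open disc of radius $r$, are affinoid domains whose only boundary point is $p_r$. So on either of them, the absolute value of an analytic function is maximal at $p_r$.

For (a), choose frames of $L$ and $A$ near $p$. The maximum principle on the disc gives
\[
\varphi(p)\le\varphi(p_r)+\eta(r)\qquad\text{for all }t\le1\text{ and }\varphi\in\FS_{\mu^*\omega+t\theta}.
\]
Here $\eta(r)$ depends only on the norms of the two frames at $p$ and $p_r$, and tends to $0$ with $r$. The inequality passes to $Q_t$ and then to $u$.

For (b), note that $L|_C$ has a global frame of constant norm. Let $p'\in C(F)\setminus\{p\}$. Choose a section $\tau$ of $-A$ on the affine curve $C\setminus\{p\}$ with $\tau(p')\ne0$. For a section $s$ of $m(\mu^*L+tA)$, the frame identifies $s\tau^{mt}$ with a regular function on $C\setminus\{p\}$. For small $r$, the maximum principle outside the disc therefore gives
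\[
Q_t(p')+t\log|\tau|(p')\le Q_t(p_r)+t\log|\tau|(p_r).
\]
Letting $t\to0$ gives $u(p')\le u(p_r)$. Since $u$ is usc, letting $r\to0$ gives $u(p')\le u(p)$. Now (b) follows by symmetry.

\smallskip
\textbf{Step 3.} Let $y,y'\in\widetilde X^{\an}$ lie over the same point $x$. Choose $F$ as above containing $\CH(y)$ and $\CH(y')$ as valued extensions of $\CH(x)$. Then $y$ and $y'$ lift to $F$-points of one fibre of $\mu_F$. This fibre is projective, and it is connected by Zariski's connectedness theorem. So the two points are joined by a chain of curves in the fibre. Applying (b) to the normalizations of these curves gives $u(y)=u(y')$.

Hence $u=v\circ\mu$ for a function $v$ on $X^{\an}$, which is usc because $\mu$ is closed and surjective. Since $v\ge Q$, we have $v\ge Q^\star$.

Now let $x\in X^{\an}$, and lift it to an $F$-point of $\widetilde X$ for some $F$. Take an irreducible curve in $\widetilde X_F$ through this point which meets the preimage of $X_{\reg}$. Let $C$ be its normalization, and let $p\in C(F)$ lie over the chosen point. Let $x_r\in X^{\an}$ be the image of $p_r$. Then $x_r\to x$, and $x_r\in X_{\reg}^{\an}$ because $p_r$ lies over the generic point of $C$. By (a) and Step 1,
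\[
Q^\star(x)\le v(x)=u(p)\le\liminf_{r\to0}Q(x_r).
\]
The points $x_r$ do not depend on $f$. We may therefore add these inequalities for $f_1,\dots,f_d$:
\[
\sum_i\env_\omega(f_i)^\star(x)\le\liminf_{r\to0}\sum_i\env_\omega(f_i)(x_r)\le\Bigl(\sum_i\env_\omega(f_i)\Bigr)^\star(x).
\]
The reverse inequality holds because a finite sum of usc functions is usc. This proves (2).
\end{proof}

\section{Averages over inertia groups}\label{sec:inertia}

In this section $K$ is still discretely valued. Let a finite group $G$ act on a projective variety $Y$. For $g\in G$, let $Y^g$ be the closed subscheme on which $g$ agrees with the identity. The \emph{inertia group} of $y\in Y^{\an}$ is
\[
I(y)=\{g\in G\mid y\in(Y^g)^{\an}\}.
\]
It is the usual inertia group of the scheme point underlying $y$. If a subgroup $I\subset G$ contains $I(y)$, then $Y/I\to Y/G$ is \'etale at the image of that point \cite[Expos\'e V, Proposition 2.2]{SGA1}.

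\begin{thm}\label{thm:galois}
Suppose that $Y$ is integral and normal and that $Y/G$ is smooth. Let $\omega$ be the pullback to $Y$ of an ample form on $Y/G$. Then $\env_\omega(f)$ is continuous for every $f\in C^0(Y^{\an})$.
\end{thm}

\begin{proof}
Put $Q=\env_\omega(f)$, so that $Q\le Q^\star\le f$. As $Q$ is lsc, we must show that $Q^\star=Q$. Suppose not. Among the points where $Q^\star>Q$, choose a point $y_0$ whose inertia group $I$ has the least order $d$. Define the closed sets
\[
Z=\bigcap_{g\in I}(Y^g)^{\an},\qquad B=\bigcup_{g\in G\setminus I}(Y^g)^{\an}.
\]
Then $y_0\in Z\setminus B$. Outside $B$ the inertia groups are subgroups of $I$, and outside $Z\cup B$ they are proper subgroups. Therefore
\begin{equation}\label{eq:minimal}
Q^\star=Q\quad\text{outside }Z\cup B.
\end{equation}
Consider the average
\[
a=\frac1d\sum_{g\in I}Q^\star\circ g.
\]
It is bounded, usc and $I$-invariant, and it equals $Q^\star$ on $Z$.

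\smallskip
\textbf{Step 1.} We show that for every $I$-invariant continuous function $h\ge a$,
\begin{equation}\label{eq:average}
\env_\omega(h)\ge a\quad\text{outside }B.
\end{equation}
The set $\FS_\omega$ is stable under $G$. If $(\varphi_g)_{g\in I}$ are competitors for $Q$, then $\frac1d\sum_g\varphi_g\circ g$ lies in $\FS_\omega$ and is at most $a\le h$. Hence
\[
\env_\omega(h)\ge\frac1d\sum_{g\in I}Q\circ g=\frac1d\sum_{g\in I}\env_\omega(f\circ g).
\]
Proposition \ref{prop:normal} (2) now gives $\env_\omega(h)^\star\ge a$.

By Lemma \ref{lem:quotient}, $\env_\omega(h)$ is the pullback of an envelope on the normal variety $Y/I$. At the image of a point outside $B$, this variety is \'etale over $Y/G$, hence smooth. So $\env_\omega(h)$ is continuous outside $B$ by Proposition \ref{prop:normal} (1), and \eqref{eq:average} follows.

\smallskip
\textbf{Step 2.} We perturb $a$ and estimate it near $Z$. Since $L(\omega)$ is ample, some multiple of it has a section vanishing on $B$ but not at $y_0$. As $Q$ is bounded, we obtain $\beta\in\FS_\omega$ with
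\[
\beta\le Q,\qquad \beta|_B=-\infty,\qquad \beta(y_0)>-\infty.
\]
Fix a rational $t\in(0,1)$ so small that $(1-t)Q^\star+t\beta>Q$ at $y_0$. Define the usc functions
\[
w=(1-t)a+t\beta,\qquad e_g=(1-t)\,Q^\star\circ g+t\beta-Q\quad(g\in I).
\]
Then $w-Q=\frac1d\sum_{g\in I}e_g$. On $Z$, all the $e_g$ equal $w-Q$. This function attains its maximum $c$ over $Z$ at some point $y$. We have $c>0$ by the choice of $t$, and so $y\in Z\setminus B$. On the other hand, \eqref{eq:minimal} and the choice of $\beta$ show that the term of the identity element satisfies
\[
e_1\le0\quad\text{outside }Z.
\]

Choose $c'>c$ and $b\in\Q$ with $(1-\frac1d)c'<b<c$. On $Z$ we have $w\le f<f+b$, and $e_g<c'$ for all $g$. By upper semicontinuity, the inequalities $w<f+b$ and $e_g<c'$ persist on the closure of some open neighborhood $U$ of $Z$. The boundary $\partial U$ does not meet $Z$, so $\frac1d\sum_ge_g\le(1-\frac1d)c'<b$ there. Thus
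\begin{equation}\label{eq:room}
w-b<f\ \text{ on }\overline U,\qquad w-b<Q\ \text{ on }\partial U.
\end{equation}

\smallskip
\textbf{Step 3.} We glue. By \eqref{eq:room} and Dini's lemma, there is a real-valued $\psi\in\FS_\omega$ with $\psi\le f$ everywhere and $w-b<\psi$ on $\partial U$. The invariant usc function $a$ is the infimum of the downward directed family of its $I$-invariant continuous majorants. By Dini's lemma again, one such majorant $h$ satisfies
\[
(1-t)h+t\beta-b<f\ \text{ on }\overline U,\qquad (1-t)h+t\beta-b<\psi\ \text{ on }\partial U.
\]

Let $\varphi\in\FS_\omega$ with $\varphi\le h$, and put $\chi=(1-t)\varphi+t\beta-b\in\FS_\omega$. Define
\[
\Psi=\max\{\chi,\psi\}\ \text{ on }U,\qquad \Psi=\psi\ \text{ on }Y^{\an}\setminus U.
\]
Then $\Psi\le f$. Since $\chi<\psi$ on a neighborhood of $\partial U$, the function $\Psi$ agrees near each point with $\psi$ or with $\max\{\chi,\psi\}$. Corollary \ref{cor:local} gives $\Psi\le Q$, and in particular $\chi(y)\le Q(y)$. Taking the supremum over $\varphi$ and using \eqref{eq:average} at $y$, we get
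\[
w(y)-b\le(1-t)\env_\omega(h)(y)+t\beta(y)-b\le Q(y).
\]
This says that $c\le b$, a contradiction.
\end{proof}

\section{The envelope conjecture}\label{sec:envelope}

Now $K$ is discretely or trivially valued, and $X$ is a geometrically unibranch projective variety over $K$.

\begin{thm}\label{thm:continuity}
For every ample form $\omega$ and every $f\in C^0(X^{\an})$, the function $\env_\omega(f)$ is continuous.
\end{thm}

\begin{proof}
\textbf{Step 1.} Suppose that $K$ is discretely valued and $X$ is normal. Working on each connected component, we may assume that $X$ is integral, of dimension $n$. After replacing $L(\omega)$ by a multiple and changing the metric, we may assume that $\omega$ is the pullback of the standard form on $\P^n$ under a finite surjective morphism $X\to\P^n$.

Let $Y$ be the normalization of $\P^n$ in a Galois closure of $K(X)/K(\P^n)$, and let $G$ be the Galois group. Then $Y/G=\P^n$, and $X=Y/H$ for a subgroup $H$. By Lemma \ref{lem:quotient} and Theorem \ref{thm:galois}, the pullback of $\env_\omega(f)$ to $Y^{\an}$ is continuous. Hence so is $\env_\omega(f)$.

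\smallskip
\textbf{Step 2.} Suppose only that $K$ is discretely valued. The normalization $\nu\colon X^\nu\to X$ is a universal homeomorphism in characteristic $0$, so it is bijective with trivial residue field extensions. It therefore identifies $(X^\nu)^{\an}$ with $X^{\an}$ as topological spaces.

Let $\varphi\in\FS_{\nu^*\omega}$ be real-valued with $\varphi\le f$, and let $x\in X^{\an}$. Near $x$, we may drop from the expression \eqref{eq:FS} of $\varphi$ the sections that vanish at $x$. For each remaining $s_i$, the equality of residue fields gives a local section $s_i'$ of $mL(\omega)$ on $X$ with $s_i'(x)=s_i(x)$. Near $x$ we have $|s_i-\nu^*s_i'|<|s_i|$, and hence $|s_i|=|s_i'|$. So Corollary \ref{cor:local} applies to $\varphi$ on $X$, and $\varphi\le\env_\omega(f)$.

Thus $\env_{\nu^*\omega}(f)\le\env_\omega(f)$. The reverse inequality is clear, and Step 1 gives the continuity.

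\smallskip
\textbf{Step 3.} Suppose that $K$ is trivially valued. Let $K'=K(\!(\varpi)\!)$ with $|\varpi|=e^{-1}$. In characteristic $0$, normalization commutes with field extension, so $X_{K'}$ is a geometrically unibranch variety. The projection $\pi\colon X_{K'}^{\an}\to X^{\an}$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. By Step 2, it suffices to show that
\[
\env_{\pi^*\omega}(f\circ\pi)=\env_\omega(f)\circ\pi.
\]
The inequality $\ge$ is clear. A section of $mL(\omega)$ over $X_{K'}$ is a Laurent series $s=\sum_j\varpi^js_j$ with $s_j\in H^0(X,mL(\omega))$. On $\pi^{-1}(x)$ we have $|s|\le\max_je^{-j}|s_j|(x)$, with equality at the Gauss extension of $x$ (see \cite[Section 1.3]{BJ22}). So if $\frac1m\log|s|+c\le f\circ\pi$, then each $\frac1m(\log|s_j|-j)+c$ is a competitor for $\env_\omega(f)$. It follows that $\frac1m\log|s|+c\le\env_\omega(f)\circ\pi$.
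\end{proof}

The passage from continuity to the envelope property is standard; compare \cite[Lemma 7.30]{BE21} and \cite[Lemmas 5.9 and 5.17]{BJ22}. We include it in order to reach Definition \ref{def:psh} exactly.

\begin{thm}\label{thm:envelope}
Let $\omega$ be a semipositive form on $X$. Let $\{\varphi_i\}\subset\PSH_\omega(X^{\an})$ be a nonempty family which is uniformly bounded above. Then $u=(\sup_i\varphi_i)^\star$ belongs to $\PSH_\omega(X^{\an})$.
\end{thm}

\begin{proof}
Condition (1) of Definition \ref{def:psh} is clear. Fix an ample semipositive form $\theta$. Since $L(\omega)$ is nef, $\omega+\epsilon\theta$ is ample for all $\epsilon\in\Q_{>0}$.

\smallskip
\textbf{Step 1.} We show that for every $\epsilon\in\Q_{>0}$ and every continuous $f>u$, there is a real-valued $\psi\in\FS_{\omega+\epsilon\theta}$ with $u<\psi<f$.

Choose $\delta\in\Q_{>0}$ with $u<f-2\delta$, and put $Q=\env_{\omega+\epsilon\theta}(f-2\delta)$. Fix $i$, and write $\varphi_i$ as the decreasing limit of $(\omega+\epsilon_j\theta')$-psh PL functions $\varphi_{i,j}$. Take $k$ such that $k\theta-\theta'$ is ample, and take a real-valued $\rho\in\FS_{k\theta-\theta'}$. For large $j$, the function $\varphi_{i,j}+\epsilon_j\rho$ is $(\omega+\epsilon\theta)$-psh PL, and it is at most $f-2\delta$ by Dini's lemma. By Proposition \ref{prop:PL} it is at most $Q$. Hence $\varphi_i\le Q$.

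Since $Q$ is continuous by Theorem \ref{thm:continuity}, we get $u\le Q$. Dini's lemma provides a real-valued competitor $\psi'$ for $Q$ with $\psi'>Q-\delta$. Then $\psi=\psi'+\delta$ is as required.

\smallskip
\textbf{Step 2.} By Step 1, the family $\mathcal F=\{\psi\in\FS_{\omega+\theta}\mid\psi>u\}$ is directed downward and has infimum $u$. We show that a countable subfamily has the same infimum.

Let $\widetilde X$ be a projective resolution of $X$, or of $X_{K(\!(\varpi)\!)}$ if $K$ is trivially valued. Let $\pi\colon\widetilde X^{\an}\to X^{\an}$ be the resulting surjection. If $\widetilde\theta$ is an ample semipositive form on $\widetilde X$, the members of $\mathcal F$ pull back to $(\pi^*(\omega+\theta)+\widetilde\theta)$-psh PL functions. Applying Theorem \ref{thm:smooth} (2) on each component, we see that $u\circ\pi$ is the limit of a decreasing sequence of continuous functions.

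So for each $c\in\Q$, the set $\{u\circ\pi<c\}$ is a countable union of compact sets, and so is its image $\{u<c\}$. This image is therefore covered by countably many of the open sets $\{\psi<c\}$, $\psi\in\mathcal F$. Letting $c$ vary, we obtain $f_1,f_2,\ldots\in\mathcal F$ with $\inf_jf_j=u$.

\smallskip
\textbf{Step 3.} Put $\psi_1=f_1$. For $j\ge2$, use Step 1 to choose $\psi_j\in\FS_{\omega+\theta/j}$ with
\[
u<\psi_j<\min\{f_j,\psi_{j-1}\}.
\]
Each $\psi_j$ is $(\omega+\theta/j)$-psh PL, and the sequence decreases pointwise to $u$. Hence $u\in\PSH_\omega(X^{\an})$.
\end{proof}

\end{document}
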